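# Mott Gap, Offsite Spectroscopy and Orientation-Driven Condensation in the Untruncated Dipolar Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic atoms in a three-dimensional optical lattice realize an extended Bose-Hubbard model whose offsite interaction is not absolutely summable. We analyze this model with its complete dipolar tail, density-assisted tunneling and unrestricted site occupation. We prove that it has a gapped Mott phase, with a closed-form gap bound that does not depend on system size. We show that modulation spectroscopy determines the nearest-neighbor interaction at finite hopping, with controlled errors, and that the skewness of the same line gives access to second neighbors. In the limit of large filling, we bound the superfluid transition point from both sides and prove that rotating the dipoles can drive the transition.

---

The force between two dipoles reaches far and changes sign with direction. In three dimensions its range is marginal, since every doubling of distance adds the same amount to the sum of the interaction magnitudes. This is why the energy of a magnet depends on its shape, and why truncating the dipole-dipole interaction (DDI) is not a controlled approximation.

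Baier *et al.* [1] used erbium atoms to realize an extended Bose-Hubbard (eBH) model with this interaction. They measured an orientation-dependent Mott gap, the nearest-neighbor interaction (NNI), and a shift of the superfluid-to-Mott-insulator (SF-to-MI) transition that revealed density-assisted tunneling (DAT). Their analysis kept only nearest neighbors, extracted the NNI by counting bonds at zero hopping, and treated the transition in mean-field theory. Later experiments reached dipolar solids [2,3], and theory has advanced through series expansions and simulations [4–6]. Rigorous treatments of Mott phases and gaps cover short-range interactions [7–9]. The long-range stability theorem of Lapa and Levin [10] requires absolute summability, and they show that this condition cannot be dropped in general. To our knowledge, no gap has been established for the full Hamiltonian of the experiment.

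Here we prove a counterpart of each of the three findings of Ref. [1] without these approximations, and extend the spectroscopic method beyond nearest neighbors. The mechanism is number conservation. A hopping atom feels only the difference of the potential across a bond, which decays as $r^{-4}$ and is summable. All results concern ground states.

We study

$$
H=-\sum_{(i,j)}\left[J_{ij}+\Delta J_{ij}(n_i+n_j-1)\right]b_i^\dagger b_j+\frac U2\sum_i n_i(n_i-1)+\sum_{i<j}V_{ij}n_in_j+\sum_i\epsilon_in_i \tag{1}
$$

on a finite lattice. The first sum runs over both orientations of each bond, and all couplings are real and symmetric. Fix an integer filling $n\ge1$ and set

$$
q_i=n_i-n,\qquad W=U\mathbb 1+V,\qquad t_{ij}=J_{ij}+(2n-1)\Delta J_{ij}.
$$

Up to a constant, the diagonal part of $H-\mu N$ is $\mathcal E(q)=\frac12q\cdot Wq+h\cdot q$. The field $h$ contains the trap and the shape-dependent Hartree potential. Its spread $\eta=\max h_i-\min h_i$ vanishes on a homogeneous periodic lattice.

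Choose symmetric bond weights $\tau_{ij}>0$ and a number $\rho\geq0$ with $|t_{ij}|\le\tau_{ij}$ and $|\Delta J_{ij}|\le\rho\tau_{ij}$. Let $\tau=\max_i\sum_j\tau_{ij}$. The interaction enters through any two numbers $w\le\tilde U$ that satisfy

$$
W\ge w\mathbb 1,\qquad \sum_{(i,j)}\tau_{ij}|W_{ki}-W_{kj}|\le2\tau\tilde U\quad\text{for all }k. \tag{2}
$$

For dipoles of moment $\mu_m$ on a rectangular lattice with shortest spacing $d$, let $V_d=\mu_0\mu_m^2/4\pi d^3$. For every orientation and sample shape, one may take $w=U-8V_d$ and $\tilde U=U+58V_d$ (Supplementary Materials).

We first consider the Mott gap. Define

$$
A=w-\eta-[4+(8n+6)\rho]\tau,\qquad B=\tilde U+6\rho\tau .
$$

**Result 1.** *Suppose that*

$$
A\ge4\sqrt{n\tau B}. \tag{3}
$$

*Then the ground state at filling $n$ is unique, and its excitation gap is at least*

$$
\Gamma=2\tau+\tfrac12\left(A+\sqrt{A^2-16n\tau B}\right). \tag{4}
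$$

*It is the ground state of $H-\mu N$ on an interval of $\mu$ of length $\Gamma$. If Eq. (3) also holds with $\tau$ replaced by $e^\kappa\tau$, $\kappa>0$, then $|\langle b_i^\dagger b_j\rangle|\le(n+\frac14)e^{-\kappa\,\mathrm{dist}(i,j)}$, where the distance counts bonds.*

The result holds for either sign of the DAT and for any kernel obeying Eq. (2). To indicate its range, setting $V=\rho=\eta=0$ turns Eq. (3) into $\tau/U\le\frac14(\sqrt{n+1}-\sqrt n)^2$. This is one quarter of the mean-field lobe tip [11] at every filling. For a homogeneous unit-filled system, with parameters estimated for the deepest lattice used in the NNI measurement of Ref. [1], Eq. (4) gives a gap above $1.4$ kHz (Supplementary Materials).

We next turn to the offsite interaction. Take a homogeneous periodic lattice of $L^3$ sites, with $L\ge6$ even. Define $V_{\mathbf r}$ by $W(0)-W(\mathbf r)=U-V_{\mathbf r}$, so that it tends to the DDI at separation $\mathbf r$ as $L\to\infty$. The letter $a$ denotes an axis or its lattice vector. Write $\Delta J_a=\rho_at_a$, assume $|\rho_a|\le1$, and let $t=\max_a|t_a|$.

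Modulating the hopping along $a$ [1,12] couples to

$$
K_a=\sum_{(i,j)\parallel a}[1+\rho_a(q_i+q_j)]\,b_i^\dagger b_j .
$$

In linear response, with $\hbar=1$, the absorbed power has the normalized distribution

$$
P_a(\omega)\propto\omega\sum_m|\langle m|K_a|0\rangle|^2\,\delta(\omega-E_m+E_0).
$$

Let $\Omega_a$ be its root-mean-square frequency. Let $\nu_a$ and $S_a$ be the mean and third central moment of the main line, meaning $P_a$ conditioned on $U/2\le\omega\le3U/2$.

**Result 2.** *There is $c>0$ such that, for $t,V_d\le cU$,*

$$
\nu_a=U-V_a+O(t^2/U), \tag{5}
$$

$$
\Omega_y-\Omega_x=V_x-V_y+O\!\left[\frac{t^2}{U}\left(\frac{V_d}{U}+\frac{|t_x-t_y|}{t}+|\rho_x-\rho_y|\right)\right], \tag{6}
$$

$$
S_a=\sum_{e\ne-a}T_e^2\,(V_a-V_{a+e})+O\!\left[\frac{t^2(t^2+V_d^2)}{U}\right]. \tag{7}
$$

*Here $e$ runs over five of the six lattice steps, and $T_e=(2n+1)t_e+\Delta J_e$. The constant $c$ and the error constants depend only on $n$.*

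No relation between $t$ and $V_d$ is assumed. This matters because the two are comparable in the experiment, so the particle-hole pair moves. Equation (6) justifies the differential measurement of Ref. [1] in this regime. For equal hopping along $x$ and $y$, the error is only of order $V_d(t/U)^2$.

Equation (7) reaches further. For $t_z=0$ and equal in-plane hopping, so that $T_x=T_y=T$, the diagonal couplings cancel between the two spectra:

$$
V_{2x}-V_{2y}=\frac{S_y-S_x}{T^2}+3(\nu_y-\nu_x)+O\!\left(\frac{t^2+V_d^2}{U}\right). \tag{8}
$$

The two spectra that give the NNI therefore also give the interaction anisotropy at twice the distance. Unlike rotational spectroscopy of dipolar shifts [13], this needs no second internal state.

Finally, we address the SF-to-MI transition. On the same periodic lattice, let $n\to\infty$ with $nt_a\to\lambda k_a$, $k_a>0$, and $\Delta J_a=O(n^{-2})$. In this limit the DAT can still supply a finite fraction of $t_a$. The condensate fraction is

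$$
f(\lambda)=\liminf_{L\to\infty}\lim_{n\to\infty}\frac1{nL^6}\sum_{i,j}\langle b_i^\dagger b_j\rangle .
$$

**Result 3.** *Let $U>8V_d$. There is a single threshold $\lambda_c$, with $f=0$ below it and $f>0$ above it, and*

$$
g\,(U-8V_d)\le\lambda_c\le g\,(U+16V_d). \tag{9}
$$

*Here $g\in(0,\infty)$ is the exact critical value of $\lambda/U$ for the onsite model with the same $k_a$. For two dipole orientations $\theta$ and $\theta'$,*

$$
\frac{\lambda_c(\theta)}{\lambda_c(\theta')}\le\frac{U(\theta)+16V_d}{U(\theta')-8V_d}\;\max_a\frac{k_a(\theta')}{k_a(\theta)} . \tag{10}
$$

The unknown constant $g$ has dropped out of Eq. (10). Whenever its right side is below one, there is an interval of $\lambda$ in which turning the dipoles from $\theta'$ to $\theta$ creates a condensate. The two factors correspond to the competing effects seen in Ref. [1], onsite anisotropy and anisotropic DAT. Either can drive the transition on its own.

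These results place the Mott phase and its spectroscopy in the three-dimensional dipolar model on a rigorous basis, and turn the shape of the modulation line into a probe of the dipolar tail. Their limits also mark the next steps. Equation (3) is only a sufficient condition, and it does not cover traps containing several Mott shells. We have not evaluated the constants in Result 2, and Eq. (8) requires a sample homogeneous enough to resolve the intrinsic line shape. Result 3 takes the large-filling limit first, so it does not prove condensation at the fillings $n=1,2$ of the experiment.

## Supplementary Materials

### Bounds on the dipolar kernel

We use Onsager's smearing argument [14]. Place at site $i$ a uniformly magnetized ball of diameter $d$ and moment $q_i\mu_m\hat{\mathbf m}$. The balls do not overlap, so they interact as point dipoles. With $\mathbf M$ the total magnetization, twice their magnetostatic energy is

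$$
q\cdot\Phi q=\mu_0\int\frac{d^3k}{(2\pi)^3}\,(\hat{\mathbf k}\cdot\hat{\mathbf m})^2|\mathbf M(\mathbf k)|^2 .
$$

This lies between $0$ and $\mu_0\int|\mathbf M|^2=24V_d|q|^2$, where $|q|^2=\sum_iq_i^2$. The angular average gives $\Phi_{ii}=8V_d$. Hence $V=\Phi-8V_d\mathbb 1$ and

$$
-8V_d\le V\le16V_d . \tag{S1}
$$

On a periodic lattice we define $\Phi$ by the corresponding Fourier series without $\mathbf k=0$. This is the Ewald sum, and we keep its small self-image term in $W$. Equation (S1) is unchanged.

Next we bound $\sigma_a=\sum_{\mathbf r}|V(\mathbf r+a)-V(\mathbf r)|$, in units $d=V_d=1$. For $V=(1-3\cos^2\vartheta)/r^3$,

$$
r^8|\nabla V|^2=9(1-2\cos^2\vartheta+5\cos^4\vartheta)\le36 .
$$

A lattice line at distance $y>0$ from the origin thus contributes at most $\int6\,dx/(x^2+y^2)^2=3\pi/y^3$. The line through the origin contributes at most $8$, because $|V|\le2$ and $V$ is monotone on each side.

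Suppose the transverse spacings are at least $1$ and $p$. Using $\sum_{k\in\mathbb Z}(k^2+y^2)^{-3/2}\le2y^{-2}+y^{-3}$, we obtain

$$
\sigma_a\le8+3\pi\left[2\zeta(3)+\frac{4\zeta(2)}{p^2}+\frac{2\zeta(3)}{p^3}\right].
$$

Thus $\sigma_a\le116V_d$ in general, and $\sigma_a\le50V_d$ when $p=2$.

These bounds also hold on the periodic lattice. The function $\Phi(\mathbf r+a)-\Phi(\mathbf r)$ decays as $r^{-4}$, and its Fourier transform vanishes at $\mathbf k=0$. By Poisson summation, its periodization is the corresponding difference of the Ewald kernel. Periodization cannot increase an $\ell^1$ norm.

For weights $\tau_a$ that depend only on the axis, with $\tau=2\sum_a\tau_a$, Eq. (2) therefore holds with

$$
\tilde U=U+\frac1\tau\sum_a\tau_a\sigma_a\le U+58V_d . \tag{S2}
$$

### Equation for the logarithm of the ground state

Expanding the logarithm of a ground state in an $\ell^1$ norm is the idea of Kirkwood and Thomas [15]. We apply it in the holomorphic representation, where the equation is quadratic without any occupation cutoff. We then estimate directional derivatives of the logarithm, so that only differences of $W$ appear.

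Choose $\mu$ so that $|h_i|\le\eta/2$, absorb $-\mu N$ into $H$, and put $\Delta=w-\eta$. Integer vectors satisfy $|q|_1\le|q|^2$, so

$$
\mathcal E(q)\ge\tfrac12\Delta|q|^2 . \tag{S3}
$$

Represent $b_i^\dagger=z_i$ and $b_i=\partial/\partial z_i$. Write states as $u(z)\prod_iz_i^n$, with $u$ a Laurent polynomial. Then $q_i$ acts on $u$ as $D_i=z_i\partial/\partial z_i$. Multiplying the hopping by $s\in[0,1]$ and writing $\delta_{ij}=\Delta J_{ij}$, we have

$$
H=\mathcal E(D)-s\sum_{(i,j)}\frac{z_i}{z_j}(n+D_j)\left[t_{ij}+\delta_{ij}(D_i+D_j)\right].
$$

This expression acts on all Laurent series $u=\sum_qu_qz^q$, and the physical states form an invariant subspace. We call $u$ neutral if all its monomials have $\sum_iq_i=0$.

With $g_i=D_iF$, the equation $He^F=Ee^F$ reads

$$
E=\mathcal E(D)F+\frac12\sum_{ij}W_{ij}g_ig_j-s\sum_{(i,j)}\frac{z_i}{z_j}Y_{ij}, \tag{S4}
$$

$$
Y_{ij}=(n+g_j)\left[t_{ij}+\delta_{ij}(g_i+g_j)\right]+\delta_{ij}(D_i+D_j)g_j .
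$$

By Eq. (S3), this determines a formal series $F=\sum_{k\ge1}s^kF_k$. Each $F_k$ is a real neutral Laurent polynomial with no constant term, whose monomials have $|q_i|\le k$. The constant term of Eq. (S4) determines $E$.

Direct conjugation gives $\mathcal L\equiv e^{-F}(H-E)e^F=\mathcal E(D)+M$, where

$$
M=\sum_i(Wg)_iD_i-s\sum_{(i,j)}\frac{z_i}{z_j}\Big\{[t_{ij}+\delta_{ij}(g_i+g_j)]D_j+\delta_{ij}(n+g_j+D_j)(D_i+D_j)\Big\}. \tag{S5}
$$

For a vector $v$, let $D_v=\sum_iv_iD_i$. Applying $D_v$ to $(H-E)e^F=0$ yields the central identity

$$
\mathcal E(D)\,D_vF=-M\,D_vF+s\sum_{(i,j)}(v_i-v_j)\frac{z_i}{z_j}Y_{ij}. \tag{S6}
$$

Its source contains only differences of $v$. The long-range coefficient $(Wg)_i$ in $M$ is itself $D_vF$, with $v$ a row of $W$.

### Convergence of the hopping expansion

Define

$$
\|u\|=\sum_q|u_q|,\qquad \|u\|_*=\tfrac12\sum_q|q|^2|u_q|,\qquad [v]=\sum_{(i,j)}\tau_{ij}|v_i-v_j| .
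$$

The first norm is submultiplicative. For neutral $q\neq0$, each of $1$, $|q_i|$ and $|q_i+q_j|$ is at most $|q|^2/2$. For power series in $s$, we write $\preceq$ for an inequality between coefficients at every order.

We claim that

$$
\|D_vF\|_*\preceq\gamma(s)\,\frac{[v]}{2\tau}\quad\text{for all }v, \tag{S7}
$$

where $\gamma=\sum_{k\ge1}\gamma_ks^k$ solves

$$
\Delta\gamma=2\beta\gamma+2s\tau\left[(n+\gamma)(1+2\rho\gamma)+\rho\gamma\right], \tag{S8}
$$

$$
\beta=\tilde U\gamma+s\tau\left[1+2\rho(n+1+2\gamma)\right].
$$

Assume Eq. (S7) through order $k-1$. Taking $v$ to be a coordinate vector or a row of $W$ gives, through that order,

$$
\|g_i\|_*\preceq\gamma,\qquad \|(Wg)_i\|\preceq\tilde U\gamma,\qquad \|Y_{ij}\|\preceq\tau_{ij}\left[(n+\gamma)(1+2\rho\gamma)+\rho\gamma\right].
$$

We also have $\sum_{(i,j)}\tau_{ij}|q_j||q_i+q_j|\le2\tau|q|^2$. For every integer vector $q$, Eq. (S5) then gives

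$$
\|Mz^q\|\preceq\left[\tilde U\gamma+s\tau(1+2\rho\gamma)+2s\rho\tau(n+\gamma)\right]|q|_1+2s\rho\tau|q|^2\preceq\beta|q|^2 . \tag{S9}
$$

Both $M$ and $D_vF$ start at order $s$. The order-$k$ coefficient on the right of Eq. (S6) therefore involves only $F_1,\dots,F_{k-1}$. By Eq. (S8), its norm is at most $\Delta\gamma_k[v]/2\tau$. The coefficient on the left has norm at least $\Delta\|D_vF_k\|_*$. This proves Eq. (S7) by induction.

At $s=1$, Eq. (S8) becomes $2B\gamma^2-A\gamma+2n\tau=0$. Under Eq. (3) it has the positive root

$$
\bar\gamma=\frac{A-\sqrt{A^2-16n\tau B}}{4B}\le\frac14 .
$$

The right side of Eq. (S8) has nonnegative coefficients. Iterating it from $\gamma=0$ fixes one more Taylor coefficient at each step, and no iterate exceeds $\bar\gamma$ at $s=1$. Hence $\sum_k\gamma_k\le\bar\gamma$.

Since $\|F_k\|_*\le\sum_i\|D_iF_k\|_*$, the series for $F$ converges uniformly on $s\in[0,1]$ in the Banach algebra $\mathcal A$ with norm $\sum_q(1+|q|)^2|u_q|$. Thus $e^{\pm F}\in\mathcal A$, the identities above hold there, and $E(s)$ is real and continuous.

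From now on $\beta$ denotes its value at $s=1$, $\gamma=\bar\gamma$. Then, for all $s\in[0,1]$,

$$
\|Mz^q\|\le\beta|q|^2,\qquad \Delta-2\beta\ge A+2\tau-2B\bar\gamma=\Gamma . \tag{S10}
$$

### Excitation gap and incompressibility

Let $\varphi$ be a physical eigenstate with energy $E+\varepsilon$ and excess particle number $Q$. Then $u=e^{-F}\varphi$ lies in $\mathcal A$ and obeys $[\mathcal E(D)-\varepsilon]u=-Mu$. Consequently

$$
\sum_{q\ne0}|\mathcal E(q)-\varepsilon|\,|u_q|\le\beta\sum_{q\ne0}|q|^2|u_q| .
$$

Unless $u$ is constant, some $q\ne0$ with $\sum_iq_i=Q$ satisfies $|\mathcal E(q)-\varepsilon|\le\beta|q|^2$. Equations (S3) and (S10) give $\varepsilon\ge\Gamma|q|^2/2$. Therefore

$$
\varepsilon\ge\Gamma\quad(Q=0),\qquad \varepsilon\ge\Gamma|Q|/2\quad(Q\ne0).
$$

It remains to show that $e^F$ is physical. In the finite-dimensional sector $Q=0$, the lowest $\varepsilon$ is continuous in $s$ and vanishes at $s=0$. It can only be zero or at least $\Gamma$, so it stays zero. Its eigenstate has constant $u$.

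Hence $\psi=e^F$ is the unique ground state, with gap at least $\Gamma$. The bound for $Q\ne0$ shows that it survives any shift of $\mu$ smaller than $\Gamma/2$ in magnitude.

### Ground-state correlations

For neutral $u$ with $\|u\|<\infty$ and constant term $u_0$, define

$$
Ru=-M\,\mathcal E(D)^{-1}(u-u_0),\qquad \mathbb E[u]=\sum_{k\ge0}(R^ku)_0 .
$$

Equations (S3) and (S10) give $\|Ru\|\le(2\beta/\Delta)(\|u\|-|u_0|)$, with $2\beta<\Delta$. The series converges, and telescoping gives

$$
|\mathbb E[u]|\le\|u\| . \tag{S11}
$$

The relation $\mathbb E[u]=u_0+\mathbb E[Ru]$ implies $\mathbb E[1]=1$ and $\mathbb E[\mathcal Lu]=0$ for neutral $u\in\mathcal A$. If $O$ conserves particle number, then $O\psi-\langle O\rangle\psi=(H-E)\varphi$ for some physical $\varphi$. Dividing by $\psi$ shows that

$$
\langle O\rangle=\mathbb E[\psi^{-1}O\psi]. \tag{S12}
$$

For $O=b_i^\dagger b_j$ the argument is $(z_i/z_j)(n+g_j)$. Now insert the multiplicative weight $\exp[-\kappa\sum_lq_l\,\mathrm{dist}(l,j)]$ into all norms. A nearest-neighbor ratio of the $z$'s then has norm at most $e^\kappa$, so every estimate holds with $\tau_{ij}\to e^\kappa\tau_{ij}$. Equation (S11) gives

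$$
|\langle b_i^\dagger b_j\rangle|\le(n+\tfrac14)\,e^{-\kappa\,\mathrm{dist}(i,j)} .
$$

This completes the proof of Result 1.

### Parameters for erbium

The lattice of Ref. [1] has spacings $(d,d,2d)$ and $V_d\approx34$ Hz, with energies quoted as frequencies. At depths $(20,20,40)$ and in-plane polarization, the measured line is at $2.77$ kHz. We take $U=2700$ Hz, $n=1$ and $\eta=0$.

The deep-lattice formula [16] gives $J_{x,y}\approx12$ Hz and $J_z\approx0.1$ Hz. At depth 15 this formula slightly exceeds the 27 Hz quoted in Ref. [1]. (The stripe estimate in that paper uses 20.5 Hz at depth 20, for which our bound would not apply.) We assume $|\Delta J_{x,y}|\le3$ Hz and $|\Delta J_z|\le0.1$ Hz.

We can then take $\tau_{x,y}=15$ Hz, $\tau_z=0.5$ Hz, $\tau=61$ Hz and $\rho=0.2$. Equation (S2) allows $\tilde U=U+26V_d$. This gives $A\approx2013$ Hz, $B\approx3657$ Hz and $4\sqrt{\tau B}\approx1889$ Hz. Equation (3) holds, and $\Gamma\approx1476$ Hz.

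### Moments of the modulation spectrum

In this section and the next, $U=1$ and constants depend only on $n$. Let $E_{\mathbf r}=W(0)-W(\mathbf r)$ be the classical energy of a particle-hole pair.

Replace $V$ by $\xi V$, and allow complex parameters in the polydisc

$$
|t_a|<c_0,\qquad |\rho_a|<2,\qquad |\xi|V_d<c_0 .
$$

The construction of $F$ and $\mathbb E$ uses only absolute values and the bound $|\mathcal E(q)|\ge\Delta|q|^2/2$. The latter holds with $\Delta=1-16c_0$. Choose $c_0$ so small that Eq. (3) holds even for doubled hopping. All series then converge uniformly, and

$$
\|D_{i_1}\cdots D_{i_l}F\|\le\sum_k k^{l-1}2^{-k}\gamma_k .
$$

For a number-conserving monomial $O$ in the boson operators, $\psi^{-1}O\psi$ is a Laurent monomial times a polynomial in these derivatives. By Eqs. (S11) and (S12), $\langle O\rangle$ extends analytically to the polydisc. Its bound depends on $n$ and the degree of $O$, but not on $L$ or the sites involved.

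For odd $p$, the spectral moments obey the sum rule

$$
m_p\equiv\langle K_a(H-E)^pK_a\rangle=\tfrac12\langle[K_a,\mathrm{ad}_H^pK_a]\rangle ,
$$

where $\mathrm{ad}_HO=[H,O]$. Suppose a monomial $O$ changes the occupations by a vector $v$ that is a sum of $\ell$ nearest-neighbor hops. Then

$$
[\mathcal E(q),O]=O\,[v\cdot Wq+\mathcal E(v)],\qquad |Wv|_1\le\ell\,(2+116|\xi|V_d).
$$

A commutator with the hopping or with $K_a$ involves only bonds touching $O$, and increases $\ell$ by one. By induction, $m_p/L^3$ is a combination of expectations of monomials of bounded degree, whose coefficients have a bounded absolute sum. For each fixed odd $p$ it is therefore analytic and bounded, uniformly in $L$.

Changing the sign of $b_i$ on one sublattice shows that $m_p$ is even under simultaneous reversal of all $t_a$. At zero hopping, $m_p=2n(n+1)L^3E_a^p$. After reducing $c_0$, $m_1/L^3$ stays away from zero.

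Denote averages over $P_a$ by a bar, so that $\overline{\omega^{2k}}=m_{2k+1}/m_1$. Let $G$ be a polynomial in $\omega^2$ with bounded degree and coefficients. Cauchy's estimates give

$$
\overline G=G(E_a)+\overline G^{\,(2)}+O(t^4), \tag{S13}
$$

where $\overline G^{\,(2)}=O(t^2)$ is the quadratic Taylor term in the hopping.

### Position and skewness of the line

Put $X=(\omega^2-E_a^2)/2E_a$, and let $\chi$ be the indicator of $[\frac12,\frac32]$. For $\omega\ge0$, both $1-\chi$ and $|(\omega-E_a)\chi-X|$ are bounded by a constant times $X^2$. Equation (S13) gives $\overline X=O(t^2)$ and $\overline{X^2}=O(t^2)$. This proves Eq. (5).

The function $\Omega_a-E_a=\sqrt{m_3/m_1}-E_a$ is analytic and bounded in a smaller polydisc, and vanishes to second order in the hopping. Its derivatives with respect to $\xi$, $\rho_y$ and $t_y$ are thus $O(t^2V_d)$, $O(t^2)$ and $O(t)$, respectively. At $\xi=0$, $t_y=t_x$ and $\rho_y=\rho_x$, symmetry makes it equal for $a=x$ and $a=y$. Integrating from that point to the physical parameters proves Eq. (6).

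For the third moment we suppress the higher lines with the nonnegative filter

$$
Z(\omega)=\prod_{l=2}^4\left(\frac{\omega^2-l^2}{E_a^2-l^2}\right)^2 .
$$

Inside the window $Z$ is bounded below and $Z(E_a)=1$. Outside it, $|X|$ is bounded below. Hence

$$
\left|(\omega-E_a)^3\chi-X^3Z\right|\le C\,X^4Z\qquad(\omega\ge0). \tag{S14}
$$

For $G=X^2$, $X^3Z$ or $X^4Z$, write $\omega G=(\omega-E_a)^2p_G(\omega)$, where $p_G$ is a polynomial with $p_G(0)=0$. For normalized $\psi$,

$$
m_1\overline G=\langle\phi|\,p_G(H-E)\,|\phi\rangle,\qquad \phi=(H-E-E_a)K_a\psi .
$$

The vector $\phi$ vanishes at zero hopping. Let $H_0=\mathcal E(q)$, let $H_1$ be the hopping, and let $\psi_0$ be the Fock state $q=0$. The linear term of $\phi$ is

$$
\phi_1=H_1K_a\psi_0-(H_0-E_a)K_aH_0^{-1}H_1\psi_0 ,
$$

and

$$
\overline G^{\,(2)}=\frac{\langle\phi_1|\,p_G(H_0)\,|\phi_1\rangle}{2n(n+1)L^3}. \tag{S15}
$$

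Configurations reached in two hops have $l=|q|^2/2\in\{0,1,2,3,4\}$ and energy $l+O(V_d)$. The component $l=0$ does not contribute. For $G=X^2$, the polynomial $p_G$ is positive and bounded below on the other components. By Eq. (S13), their total squared norm is therefore $O(t^2L^3)$.

For $G=X^4Z$, we have $p_G=O(V_d^2)$ on all these components. For $G=X^3Z$ the same holds when $l\ge2$, while on a single pair

$$
p_G(E_{\mathbf r})=E_a(E_{\mathbf r}-E_a)+O(V_d^2).
$$

At zero hopping $m_1$ contains a further factor $E_a=1+O(V_d)$, so Eq. (S15) holds up to this factor. Including it cancels the prefactor $E_a$ in the last formula and changes none of the error bounds.

A single pair in $\phi_1$ has separation $\pm(a+e)$, with $e\ne-a$. In $H_1K_a\psi_0$ it is created with amplitude $\sqrt{n(n+1)}$. Then either the particle moves, with amplitude $-(n+1)(t_e+\delta_e)$, or the hole moves, with amplitude $-n(t_e-\delta_e)$. These add to $-T_e$. The second term of $\phi_1$ contributes $O(tV_d)$.

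There are $2L^3$ such configurations for each $e$. Hence

$$
\overline{X^3Z}=\sum_{e\ne-a}T_e^2(E_{a+e}-E_a)+O(t^2V_d^2+t^4),\qquad \overline{X^4Z}=O(t^2V_d^2+t^4).
$$

We insert these into Eq. (S14). Conditioning on the window and recentering from $E_a$ to $\nu_a$ change the third moment by $O(t^4)$. Since $E_{a+e}-E_a=V_a-V_{a+e}$, this proves Eq. (7).

### SF-to-MI transition at large filling

Fix $L$ and work in $\ell^2$ of the integer vectors with $\sum_iq_i=0$, setting the hopping to zero on unphysical configurations. Occupations are at most $nL^3$. The hopping operator and $b_i^\dagger b_j/n$ are therefore bounded uniformly in $n$, and they converge strongly as $n\to\infty$.

Since $\mathcal E(q)$ has compact resolvent, $H$ converges in norm resolvent sense to the rotor Hamiltonian

$$
H_R=\tfrac12q\cdot Wq-2\lambda\sum_{\langle ij\rangle}k_{ij}\cos\phi_{ij},\qquad q_i=-i\,\partial/\partial\phi_i .
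$$

Here $\phi_{ij}=\phi_i-\phi_j$, and each bond is counted once. For $W>0$ the ground state $\psi$ of $H_R$ is unique, smooth and positive, so it has $\sum_iq_i=0$. Thus $\langle b_i^\dagger b_j\rangle/n\to\langle\cos\phi_{ij}\rangle$.

We now show that $\langle\cos\phi_{ij}\rangle$ is nondecreasing in every hopping amplitude and nonincreasing in $W$, ordered as a quadratic form. The method is Ginibre's duplication [17]. Fröhlich and Park used it to compare Gaussian covariances [18], and Miyao developed it for quantum rotors with onsite repulsion [19].

Take two copies with angles $\phi=\alpha+\alpha'$ and $\phi'=\alpha-\alpha'$. This map preserves Haar measure, and

$$
H_R+H_R'=-\tfrac14\left(\partial_\alpha\cdot W\partial_\alpha+\partial_{\alpha'}\cdot W\partial_{\alpha'}\right)-4\lambda\sum_{\langle ij\rangle}k_{ij}\cos\alpha_{ij}\cos\alpha'_{ij}.
$$

Regard real functions of $(\alpha,\alpha')$ as kernels. Applying the same real operator to both arguments preserves positive semidefiniteness. By the Trotter formula, so does $e^{-s(H_R+H_R')}$. Evolving the constant kernel to $s\to\infty$ shows that the ground state $\Psi=\psi(\phi)\psi(\phi')$ is a positive semidefinite kernel.

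Add a perturbation $\varepsilon O$ to $H_R$, and let $C=\cos\phi_{ij}$. With primes marking the second copy, first-order perturbation theory gives

$$
\frac{d\langle C\rangle}{d\varepsilon}=-\int_0^\infty ds\,\big\langle(C'-C)\Psi\,\big|\,e^{-s(H_R+H_R'-2E)}\,\big|\,(O'-O)\Psi\big\rangle .
$$

Here $C'-C=2\sin\alpha_{ij}\sin\alpha'_{ij}$, and the same form holds for $O=\cos\phi_{lm}$. For $O=\frac12(v\cdot q)^2$ with real $v$,

$$
O'-O=\tfrac12(v\cdot\partial_\alpha)(v\cdot\partial_{\alpha'}).
$$

In both cases the integrand is the Hilbert-Schmidt product of two positive semidefinite kernels, so it is nonnegative. Hopping enters $H_R$ with a minus sign, and every positive semidefinite increment of $W$ is a sum of matrices $vv^T$. Both monotonicity statements follow.

In particular $f$ is nondecreasing, which defines $\lambda_c$. For $W=U\mathbb 1$, scaling gives $\lambda_c=gU$.

To see that $g>0$, apply Result 1 with $V=\rho=0$. It gives exponential decay of $\langle b_i^\dagger b_j\rangle/n$, uniformly for large $n$, whenever $32\lambda\sum_ak_a<U$.

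To see that $g<\infty$, we use the theorem of Wojtkiewicz, Pusz and Stachura [20]. It states that the ground state of $-\frac1{2I}\sum_i\partial^2_{\phi_i}-J\sum_{\langle ij\rangle}\cos\phi_{ij}$, on even periodic hypercubes in dimension at least two, has long-range order when $IJ$ exceeds a dimension-dependent constant. Monotonicity lets us lower all $k_a$ to their minimum and apply this theorem.

Equation (S1) places $W$ between $(U-8V_d)\mathbb 1$ and $(U+16V_d)\mathbb 1$, which proves Eq. (9).

Finally, let $m=\max_ak_a(\theta')/k_a(\theta)$, and let $g'$ be the onsite critical ratio for the amplitudes $k_a(\theta')$. Since $k_a(\theta)\ge k_a(\theta')/m$, monotonicity gives

$$
\lambda_c(\theta)\le m\,g'\,[U(\theta)+16V_d],\qquad \lambda_c(\theta')\ge g'\,[U(\theta')-8V_d].
$$

Their ratio is Eq. (10).
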